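\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{repA}{Theorem \ref{Counterexample}}
\newtheorem*{repB}{Theorem \ref{NoBigClique}}
\newtheorem*{repC}{Theorem \ref{LongLists}}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\parens}[1]{\left( #1 \right)}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Recoloring graphs with three halves of a move per vertex}
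\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open question whether any two $(\Delta+2)$-colorings of an $n$-vertex graph of maximum degree $\Delta$ are joined by at most $\frac32 n$ single-vertex recolorings. We show that the answer is no for every $\Delta \geq 4$, even for regular graphs and even with $2\Delta - 2$ colors. On the other hand, $(\frac32 + o(1))n$ recolorings suffice with $k \geq \Delta + 2$ colors as $k \to \infty$, provided that the clique number is at most $(1-\eps)k$. In particular they suffice for all graphs when $k \geq (1+\eps)\Delta$. The previous general bound was $2n$.
\end{abstract}

\section{Introduction}
Building on the recoloring arguments of Cambie, Cames van Batenburg and Cranston \cite{CCC}, we study how far apart two colorings of a graph can be. All colorings are proper. A \emph{move} changes the color of one vertex and leaves a coloring. The graph $\R_k(G)$ has the $k$-colorings of $G$ as vertices, with two adjacent when they differ by a move. It is connected when $k \geq \Delta(G) + 2$, see Jerrum \cite{Jerrum}. Write $\card{G}$ for the order of $G$ and $\mu(G)$ for its matching number. The best general bounds we know are the following.

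\begin{thm}[Cambie, Cames van Batenburg and Cranston \cite{CCC}]\label{Known}
If $k \geq \Delta(G) + 2$, then $\diam \R_k(G) \leq \card{G} + 2\mu(G)$. If also $k \geq 2\Delta(G) + 1$, then $\diam \R_k(G) \leq \card{G} + \mu(G)$.
\end{thm}

These authors conjectured that the second bound already holds for $k \geq \Delta + 2$, and De Meyer \cite{DeMeyer} confirmed this for $\Delta \leq 3$. The conjecture is false in general: Cames van Batenburg \cite{CvB} showed that the coefficient of $\mu$ must be at least $\frac32$. Its original motivation was a weaker statement, which is recorded as open in \cite[Section 8]{CvB}.

\begin{question}[see \cite{CvB}]\label{ThreeHalves}
Does every graph satisfy $\diam \R_{\Delta(G) + 2}(G) \leq \frac32\card{G}$?
\end{question}

Exchanging the colors on the ends of an edge takes three moves, so $\frac32$ is the least constant one could hope for. Our first result answers the question.

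\begin{repA}
Let $\Delta + 2 \leq k \leq 2\Delta - 2$. There are infinitely many connected $\Delta$-regular graphs $G$ with $\omega(G) \leq 3$ and
\[\diam \R_k(G) \geq \parens{\frac32 + \frac{1}{(3k-1)\,k!}}\card{G}.\]
\end{repA}

This covers $k = \Delta + 2$ for every $\Delta \geq 4$, and by De Meyer's theorem no smaller $\Delta$ is possible. By Theorem \ref{Known}, the upper limit on $k$ is within two of best possible. The number of colors at which the diameter stabilizes for graphs of maximum degree $\Delta$ was determined very recently in \cite{Stability}. For comparison with that work and with \cite{CvB}, note that exceeding $\frac32\card{G}$ is a stronger requirement than exceeding $\card{G} + \mu(G)$.

The excess over $\frac32$ in Theorem \ref{Counterexample} tends to zero with $k$. Unless there are very big cliques, this cannot be avoided.

\begin{repB}
For every $\eps > 0$ there is $k_0$ such that every graph $G$ and every $k \geq \max\set{k_0, \Delta(G) + 2}$ with $\omega(G) \leq (1-\eps)k$ satisfy $\diam \R_k(G) \leq (\frac32 + \eps)\card{G}$.
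\end{repB}

So for triangle-free graphs of large maximum degree, for instance, the answer to Question \ref{ThreeHalves} is asymptotically yes. Since $\omega \leq \Delta + 1$, we also get the bound $(\frac32 + o(1))\card{G}$ for all graphs with $(1+\eps)\Delta$ colors. In both cases Theorem \ref{Known} gives only $2\card{G}$ when $G$ has a perfect matching. We derive Theorem \ref{NoBigClique} from a statement about lists. For a list assignment $L$, let $\dist_L(\alpha, \beta)$ be the least number of moves taking $\alpha$ to $\beta$ through $L$-colorings.

\begin{repC}
For every $\eps \in (0,1)$ there is $D_0$ such that the following holds for $D \geq D_0$. If $\Delta(G) \leq D$ and $\card{L(v)} \geq d(v) + \eps D$ for each $v \in V(G)$, then all $L$-colorings $\alpha, \beta$ satisfy $\dist_L(\alpha, \beta) \leq (\frac32 + \eps)\card{G}$.
\end{repC}

\section{Forcing an extra move}
Fix colorings $\alpha$ and $\beta$. The \emph{type} of a vertex $v$ is the pair $(\alpha(v), \beta(v))$. A \emph{swap} is an edge whose ends have types $(x,y)$ and $(y,x)$. Given a sequence of moves from $\alpha$ to $\beta$, call a vertex \emph{direct} if it moves exactly once. The ends of a swap are never both direct, since the first to move would take the color of the other. This observation, and the idea of following which vertex must wait for which, come from \cite{CCC}.

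\subsection{The construction}
A vertex that moves twice has to wait on a third color in between. We arrange that some such vertex has no color to wait on. As we cannot choose which vertices will be direct, we prepare for every possibility. Put $[k] \DefinedAs \set{1, \ldots, k}$.

\begin{lem}\label{BaseGraph}
For each $k \geq 6$ there is a connected graph $F$ with $\card{F} = (3k-1)\,k!$, $\Delta(F) \leq \ceil{k/2} + 1$ and $\omega(F) \leq 3$ that has two $k$-colorings at distance more than $\frac32\card{F}$ in $\R_k(F)$.
\end{lem}
\begin{proof}
We define $\alpha$ and $\beta$ by giving the types. For each pair of distinct colors $\set{x,y}$, take a cycle $C_{xy}$ of length $2(k-1)!$ whose vertices alternate between the types $(x,y)$ and $(y,x)$.

For each of the $k!$ orderings $c_1, \ldots, c_k$ of $[k]$, put $c_{k+1} \DefinedAs c_1$ and add a \emph{gadget} with new vertices $w_i$ and $w_i'$ for $i \in [k]$. Here $w_i$ has type $(c_i, c_{i+1})$ and $w_i'$ has type $(c_{i+1}, c_i)$. Add the following edges:
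\begin{enumerate}
\item $w_iw_i'$ for $i \in [k]$; and
\item $w_iw_{i+1}$ for $i \in [k-2]$; and
\item $w_kw_i$ for each odd $i < k$ and for $i = k-1$; and
\item for $i \in [k-1]$, an edge from $w_i'$ to a vertex of type $(c_i, c_{i+1})$ on $C_{c_ic_{i+1}}$.
\end{enumerate}
A color $x$ is immediately followed by $y$ in exactly $(k-1)!$ orderings, so in (4) we may use each cycle vertex exactly once. Let $F$ be the resulting graph. The ends of each edge differ in both coordinates of their types, so $\alpha$ and $\beta$ are colorings.

We have $\card{F} = \binom{k}{2} \cdot 2(k-1)! + 2k \cdot k! = (3k-1)\,k!$. Each $w_k$ has degree $\ceil{k/2} + 1 \geq 4$ and all other degrees are at most $4$. The only possible triangles have the form $w_{k-2}w_{k-1}w_k$. Any two of the cycles are joined to a common gadget, so $F$ is connected.

Suppose some sequence of at most $\frac32\card{F}$ moves takes $\alpha$ to $\beta$. Every vertex moves at least once. The edges in (1), together with alternate edges of the cycles, form a perfect matching of swaps. Each of these swaps needs three moves and hence gets exactly three. So each has one direct end and one end that moves exactly twice.

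It follows that exactly half of the vertices on $C_{xy}$ are direct. All edges of $C_{xy}$ are swaps, so these vertices are independent, and hence they are all the vertices of one type. Form a tournament on $[k]$ with an arc from $x$ to $y$ when the vertices of type $(x,y)$ on $C_{xy}$ are direct. Every tournament has a directed Hamiltonian path; let $c_1, \ldots, c_k$ be one and consider its gadget. For $i \in [k-1]$, the edge in (4) is a swap whose end on the cycle is direct. Therefore $w_i'$ is not direct, and so $w_i$ is.

For $i \in [k-1]$, let $t_i$ be the time at which $w_i$ moves from $c_i$ to $c_{i+1}$. Let $s$ and $s'$ be the times of the first and last moves of $w_k$. For $i \in [k-1]$, the vertex $w_i$ cannot take $c_{i+1}$ until its neighbor $w_{i+1}$ has left it. Likewise $w_k$ cannot take $c_1$ until $w_1$ has left it. Hence
\[s < t_{k-1} < t_{k-2} < \cdots < t_1 < s'.\]
Since $w_k$ moves at most twice, it holds a single color $c$ between $s$ and $s'$. During this period each $w_i$ with $i < k$ holds both $c_i$ and $c_{i+1}$. By (3), the color $c$ differs from all of $c_1, \ldots, c_k$, a contradiction.
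\end{proof}

\subsection{Making the graph regular}

\begin{thm}\label{Counterexample}
Let $\Delta + 2 \leq k \leq 2\Delta - 2$. There are infinitely many connected $\Delta$-regular graphs $G$ with $\omega(G) \leq 3$ and
\[\diam \R_k(G) \geq \parens{\frac32 + \frac{1}{(3k-1)\,k!}}\card{G}.\]
\end{thm}
\begin{proof}
The hypothesis gives $\Delta \geq 4$, $k \geq 6$ and $\ceil{k/2} + 1 \leq \Delta$. Take any number of copies of the graph $F$ in Lemma \ref{BaseGraph}, with their two colorings. The gadgets for the orderings $1, \ldots, k$ and $k, \ldots, 1$ contain vertices $w_k'$ of degree one, of types $(1,k)$ and $(k,1)$ respectively. Join the first of these in each copy to the second in the next copy. This gives a connected graph of maximum degree at most $\Delta$.

While the graph is not $\Delta$-regular, add a disjoint copy of it in which every color is increased by one modulo $k$, and join each vertex of degree less than $\Delta$ to its copy. This raises the minimum degree, keeps the graph connected, keeps both colorings proper and creates no triangle through a new edge.

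The final graph $G$ is covered by disjoint copies of $F$, each carrying $\alpha$ and $\beta$ up to a renaming of colors. A sequence of moves in $G$ restricts to one in each copy, so it makes at least $\frac32\card{F} + 1$ moves in each.
\end{proof}

\section{The parking technique}
We now turn to upper bounds. The plan is to split the colors into groups and finish the groups in order. About half of the vertices can go directly to their final color. Each of the others parks in the group just after the group of its final color, where it will be gone before anyone needs its place.

Let $\alpha$ and $\beta$ be $L$-colorings of $G$ and let $g$ be a function from the colors to $[m]$. We call $g(c)$ the \emph{group} of $c$. Put $a(v) \DefinedAs g(\alpha(v))$ and $b(v) \DefinedAs g(\beta(v))$. A vertex $v$ is \emph{falling} if $a(v) > b(v)$ and \emph{rising} if $a(v) < b(v) < m$. For rising $v$, with $i \DefinedAs a(v)$ and $j \DefinedAs b(v) + 1$, put
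\begin{align*}
P_v &\DefinedAs \set{w \in N(v) \mid a(w) = j \text{ and } b(w) \geq i},\\
Q_v &\DefinedAs \set{w \in N(v) \mid b(w) = j - 1 \text{ and } a(w) \leq i}.
\end{align*}
Call $v$ \emph{good} if it is falling, or if it is rising and
\begin{equation}\label{Room}
\card{\alpha(P_v)} + \card{Q_v} < \card{L(v) \cap g^{-1}(j)}.
\end{equation}
All other vertices are \emph{bad}.

\begin{lem}\label{Parking}
The subgraph induced on the good vertices can be recolored from $\alpha$ to $\beta$ through $L$-colorings so that each falling vertex moves once and each rising vertex moves twice.
\end{lem}
\begin{proof}
Delete the bad vertices. For $i = 1, \ldots, m$, perform the following two steps, one vertex at a time.
\begin{enumerate}
\item Each rising $v$ with $a(v) = i$ \emph{parks}: it moves to a color of $L(v)$ in group $b(v) + 1$ that is on none of its neighbors.
\item Each $v$ with $b(v) = i$ \emph{finishes}: it moves to $\beta(v)$.
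\end{enumerate}

Consider $v$ in step (1), and put $j \DefinedAs b(v) + 1 > i$. Let $w$ be a neighbor holding a color in group $j$. Finished vertices hold colors in groups less than $i$, so $w$ is not finished and $b(w) \geq i$. If $w$ has not moved, then $w \in P_v$ and it holds a color in $\alpha(P_v)$. If $w$ is parked, then $w \in Q_v$. By \eqref{Room}, there is a color for $v$.

Now consider $v$ in step (2), and suppose a neighbor $w$ holds $\beta(v)$. Then $w$ is not finished, since $\beta$ is proper. It is not parked, since it would then hold a color in group $b(w) + 1 > i$. So $w$ has not moved and $a(w) = i$. But such a vertex has already finished if it is falling and has already parked if it is rising, a contradiction.
\end{proof}

\section{Recoloring with long lists}

\subsection{Choosing the groups}
If $g$ is random, then a typical neighbor of $v$ lies in $P_v \cup Q_v$ with probability about $1/m$, and a color of $L(v)$ lies in group $j$ with probability $1/m$. Thus \eqref{Room} holds on average. Concentration can fail when $\beta$ repeats a color many times on $N(v)$. We deal with this by choosing $m$ to avoid the troublesome multiplicities.

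\begin{lem}\label{Groups}
For all $\eps, \delta \in (0,1)$ there is $D_0$ such that the following holds for $D \geq D_0$. Let $\Delta(G) \leq D$, let $\card{L(v)} \geq d(v) + \eps D$ for each $v$, and let $\alpha, \beta$ be $L$-colorings that differ at every vertex. Then there is $m$ such that, when the colors get independent uniform groups in $[m]$, the expected number of bad vertices is at most $\delta\card{G}$.
\end{lem}
\begin{proof}
Choose an integer $m_1 \geq 5/\eps$ with
\begin{equation}\label{ChoiceOfM}
\frac{2}{m_1} + \frac{300}{\eps^2m_1^2} + \frac{1}{\sqrt{m_1}} \leq \frac{\delta}{2}.
\end{equation}
Put $T \DefinedAs \ceil{10/(\eps\delta)}$ and $m_{t+1} \DefinedAs m_t^8$ for $t < T$. We take $D_0$ large in terms of $\eps$ and $m_T$.

For $w \in N(v)$, let $p_v(w)$ be the number of neighbors of $v$ with $\alpha$-color $\alpha(w)$, and let $q_v(w)$ be the number with $\beta$-color $\beta(w)$. The $T$ intervals $(D/m_t^4,\, D/\sqrt{m_t}\,]$ are disjoint. Hence there is $m \in \set{m_1, \ldots, m_T}$ such that, with
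\[s(v) \DefinedAs \card{\set{w \in N(v) \mid D/m^4 < q_v(w) \leq D/\sqrt{m}}},\]
we have $\sum_v s(v) \leq D\card{G}/T$. Use this $m$, and put $\theta \DefinedAs \frac{\eps D}{5m}$.

Fix $v$. Since $\alpha(v) \neq \beta(v)$, the probability that $v$ is neither falling nor rising is at most $2/m$. Now condition on $a(v) = i$ and $b(v) = j - 1$, where $i < j - 1 < m$. The groups of all other colors remain independent and uniform. Partition $N(v)$ into
\begin{align*}
N_1 &\DefinedAs \set{w \mid q_v(w) \leq D/m^4 \text{ and } p_v(w) \leq D/m^4},\\
N_2 &\DefinedAs \set{w \mid q_v(w) \leq D/m^4 \text{ and } p_v(w) > D/m^4},\\
N_3 &\DefinedAs \set{w \mid q_v(w) > D/m^4},
\end{align*}
and put
\begin{align*}
Y &\DefinedAs \card{N_1 \cap (P_v \cup Q_v)} + \card{\set{w \in N_2 \mid b(w) = j-1}} + \card{\alpha(N_3) \cap g^{-1}(j)},\\
Z &\DefinedAs \card{\set{w \in N_3 \mid b(w) = j-1}}.
\end{align*}
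The sets $P_v$ and $Q_v$ are disjoint and $\card{\alpha(N_2)} \leq m^4$. Therefore
\begin{equation}\label{Split}
\card{\alpha(P_v)} + \card{Q_v} \leq Y + Z + m^4.
\end{equation}

\textbf{Claim 1.} \textit{$\Pr\parens{Y \geq \frac{d(v)}{m} + 2\theta} \leq \frac{150}{\eps^2m^2}$.}
Let $w \in N(v)$, so that $\alpha(w) \neq \alpha(v)$ and $\beta(w) \neq \beta(v)$. If $\alpha(w) = \beta(v)$, then $w \notin P_v \cup Q_v$. If instead $\beta(w) = \alpha(v)$, then $w \notin Q_v$ and $w \in P_v$ with probability $1/m$. In the remaining case $a(w)$ and $b(w)$ are independent and uniform, so $w \in P_v \cup Q_v$ with probability
\[\frac{m - i + 1}{m^2} + \frac{i}{m^2} = \frac{1}{m} + \frac{1}{m^2}.\]
Also $b(w) = j-1$ with probability at most $1/m$, and each color is in group $j$ with probability at most $1/m$. Thus $\E Y \leq d(v)/m + D/m^2 \leq d(v)/m + \theta$, since $m \geq 5/\eps$.

Now $Y$ is a sum of at most $D$ indicators, each determined by the groups of at most two colors. A given color is involved in at most $2D/m^4 + 1 \leq 3D/m^4$ of them. Hence the variance of $Y$ is at most $6D^2/m^4$, and the claim follows from Chebyshev's inequality.

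\textbf{Claim 2.} \textit{$\Pr(Z \geq \theta) \leq \frac{1}{\sqrt{m}} + \frac{5s(v)}{\eps D}$.}
The neighbors with $q_v(w) > D/\sqrt{m}$ use at most $\sqrt{m}$ colors in $\beta$. So with probability at least $1 - 1/\sqrt{m}$, none of them is counted by $Z$. The other $s(v)$ vertices of $N_3$ contribute at most $s(v)/m$ in expectation. Apply Markov's inequality.

\textbf{Claim 3.} \textit{$\Pr\parens{\card{L(v) \cap g^{-1}(j)} \leq \frac{d(v) - 2}{m} + 4\theta} \leq \frac{150}{\eps^2m^2}$.}
Choose $d(v) + \ceil{\eps D} - 2$ colors in $L(v) - \set{\alpha(v), \beta(v)}$. The number of them in group $j$ is binomial, with mean at least $(d(v) - 2)/m + 5\theta$ and variance at most $2D \leq 6D^2/m^4$. Apply Chebyshev's inequality again.

As $D$ is large, we have $m^4 + 2/m \leq \theta$. So if none of the three events in the claims occurs, \eqref{Split} gives \eqref{Room}. By \eqref{ChoiceOfM}, the vertex $v$ is therefore bad with probability at most $\frac{\delta}{2} + \frac{5s(v)}{\eps D}$. The sum over all $v$ is at most $\parens{\frac{\delta}{2} + \frac{5}{\eps T}}\card{G} \leq \delta\card{G}$.
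\end{proof}

\subsection{Putting the bad vertices back}

\begin{thm}\label{LongLists}
For every $\eps \in (0,1)$ there is $D_0$ such that the following holds for $D \geq D_0$. If $\Delta(G) \leq D$ and $\card{L(v)} \geq d(v) + \eps D$ for each $v \in V(G)$, then all $L$-colorings $\alpha, \beta$ satisfy $\dist_L(\alpha, \beta) \leq (\frac32 + \eps)\card{G}$.
\end{thm}
\begin{proof}
If $\alpha(v) = \beta(v)$, delete $v$ and remove its color from the lists of its neighbors. This preserves the hypotheses, so we may assume that $\alpha$ and $\beta$ differ everywhere. Apply Lemma \ref{Groups} with $\delta \DefinedAs \eps^2/7$, and let $B$ be the set of bad vertices.

By symmetry, each vertex is rising with probability at most $\frac12$. So Lemma \ref{Parking} recolors $G - B$ with at most two moves per vertex and at most $\frac32\card{G}$ moves in expectation. Put $r \DefinedAs \ceil{\eps D}$. For large $D$ we have $r - 1 \geq \eps D/2$ and $r \geq 2$. By Lemma \ref{Reinsert}, recoloring all of $G$ takes at most $(4/\eps + 3)\card{B} \leq 7\card{B}/\eps$ further moves. The expected total is at most $(\frac32 + \eps)\card{G}$, so some choice of $g$ achieves this bound.
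\end{proof}

\section{Recoloring graphs without big cliques}
With only $\Delta + 2$ colors, Theorem \ref{LongLists} does not apply. We make it apply by first fixing the colors on a small set in such a way that many colors repeat in each large neighborhood. Gaining room from repeated colors is a standard device in graph coloring, see \cite{MolloyReed}.

\subsection{Making room}

\begin{lem}\label{Sample}
Let $\eps, \delta \in (0,1)$ and let $k$ be sufficiently large. If $\Delta(G) \leq k$ and $\gamma$ is a coloring of $G$ with at most $(1-\eps)k$ colors, then there is $U \subseteq V(G)$ with $\card{U} \leq 2\delta\card{G}$ such that each $v \in V(G)$ satisfies
\[k - \card{\gamma(N(v) \cap U)} \geq \card{N(v) - U} + \tfrac18\delta^2\eps k.\]
\end{lem}
\begin{proof}
If $d(v) \leq (1 - \eps/2)k$, the inequality holds for every $U$. Otherwise $N(v)$ has at least $\eps k/2$ more vertices than colors, and so it contains at least $\eps k/4$ disjoint pairs on which $\gamma$ is constant. Fix such pairs for each such $v$. The inequality holds at $v$ whenever $U$ contains at least $\delta^2\eps k/8$ of them.

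Put each vertex in $U_0$ independently with probability $\delta$. By Chernoff's bound, $U_0$ contains too few of the pairs of $v$ with probability at most $\exp(-\delta^2\eps k/32)$. Form $U$ from $U_0$ by adding $N(v)$ for each $v$ where this happens. Then the inequality holds everywhere, and
\[\E\card{U} \leq \parens{\delta + k\exp(-\delta^2\eps k/32)}\card{G} \leq 2\delta\card{G}. \qedhere\]
\end{proof}

\begin{lem}\label{FixSet}
Let $k \geq \Delta(G) + 2$ and let $U \subseteq V(G)$ be partitioned into independent sets $I_1, \ldots, I_q$, where $q \leq (1-\eps)k$ and $\eps \in (0,1)$. Any two $k$-colorings of $G$ can be changed, with at most $4\card{U}/\eps$ moves in total, into colorings that agree on $U$ and are constant on each $I_i$.
\end{lem}
\begin{proof}
For $i = 1, \ldots, q$, we give $I_i$ a color $c_i \notin \set{c_1, \ldots, c_{i-1}}$ in both colorings. There are at least $\eps k$ candidates for $c_i$, and at most $k\card{I_i}$ vertices have a neighbor in $I_i$. So we can choose $c_i$ to occur at most $2\card{I_i}/\eps$ times on these vertices in the two current colorings together.

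In each coloring, move these occurrences to other colors, which is possible since $k \geq \Delta(G) + 2$. No vertex of $I_1 \cup \cdots \cup I_{i-1}$ is moved, as none has color $c_i$. Then move the vertices of $I_i$ to $c_i$. This round takes at most $(2/\eps + 2)\card{I_i} \leq 4\card{I_i}/\eps$ moves.
\end{proof}

\subsection{Bounding the diameter}

\begin{thm}\label{SmallChromatic}
For every $\eps \in (0,1)$ there is $k_0$ such that every graph $G$ and every $k \geq \max\set{k_0, \Delta(G) + 2}$ with $\chi(G) \leq (1-\eps)k$ satisfy $\diam \R_k(G) \leq (\frac32 + \eps)\card{G}$.
\end{thm}
\begin{proof}
Put $\delta \DefinedAs \eps^2/16$ and $\eta \DefinedAs \delta^2\eps/8$. Let $\gamma$ be a $\chi(G)$-coloring of $G$ and take $U$ from Lemma \ref{Sample}. Given two $k$-colorings, apply Lemma \ref{FixSet} to the color classes of $\gamma$ on $U$. With at most $8\delta\card{G}/\eps = \eps\card{G}/2$ moves, we reach colorings $\alpha$ and $\beta$ that agree on $U$.

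For $v \notin U$, put $L(v) \DefinedAs [k] - \alpha(N(v) \cap U)$. Since $\alpha$ is constant on each color class of $\gamma$ in $U$, we have $\card{L(v)} \geq d_{G-U}(v) + \eta k$. Apply Theorem \ref{LongLists} to $G - U$ with $D \DefinedAs k$ and with $\eta$ in place of $\eps$. This takes $\alpha$ to $\beta$ in at most $(\frac32 + \eta)\card{G}$ moves. Moves are reversible and $\eta \leq \eps/2$, so we are done.
\end{proof}

To replace the chromatic number by the clique number, we need the following.

\begin{thm}[Reed \cite{Reed}]\label{ReedEps}
There is $\zeta \in (0,1)$ such that every graph satisfies $\chi \leq \ceil{(1-\zeta)(\Delta + 1) + \zeta\omega}$.
\end{thm}

\begin{thm}\label{NoBigClique}
For every $\eps > 0$ there is $k_0$ such that every graph $G$ and every $k \geq \max\set{k_0, \Delta(G) + 2}$ with $\omega(G) \leq (1-\eps)k$ satisfy $\diam \R_k(G) \leq (\frac32 + \eps)\card{G}$.
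\end{thm}
\begin{proof}
We may assume $\eps < 1$. For large $k$, Theorem \ref{ReedEps} gives $\chi(G) \leq (1 - \zeta\eps)k + 1 \leq (1 - \zeta\eps/2)k$. Apply Theorem \ref{SmallChromatic} with $\zeta\eps/2$ in place of $\eps$.
\end{proof}

Our method says nothing about cliques on $(1 - o(1))k$ vertices, because no colors can repeat inside them.

\begin{problem}
Can the condition on $\omega$ be dropped from Theorem \ref{NoBigClique}? That is, does every graph satisfy $\diam \R_{\Delta+2}(G) \leq (\frac32 + o(1))\card{G}$ as $\Delta \to \infty$?
\end{problem}

\section{List recoloring lemmas}
Here we prove the lemma used in Theorem \ref{LongLists}. A color is \emph{free} for $v$ if it is in $L(v)$ and appears neither on $v$ nor on a neighbor of $v$. We start with a result from \cite{CCC}, whose short proof we reproduce.

\begin{lem}\label{TwoN}
If $\card{L(v)} \geq d(v) + 2$ for each $v \in V(G)$, then all $L$-colorings $\alpha, \beta$ satisfy $\dist_L(\alpha, \beta) \leq 2\card{G}$.
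\end{lem}
\begin{proof}
Use induction on $\card{G}$. Some color $c$ used by $\beta$ has $\card{\alpha^{-1}(c)} \leq \card{\beta^{-1}(c)}$. Move each vertex of $\alpha^{-1}(c) - \beta^{-1}(c)$ to a free color, and then move the vertices of $\beta^{-1}(c)$ to $c$. This takes at most $2\card{\beta^{-1}(c)}$ moves. Delete $\beta^{-1}(c)$, remove $c$ from the lists of its neighbors and apply the induction hypothesis.
\end{proof}

The next proof uses the familiar trick of picking a color that will not be needed soon, as in Bousquet and Heinrich \cite{BousquetHeinrich}.

\begin{lem}\label{Reinsert}
Let $r \geq 2$ be an integer, $\Delta(G) \leq D$ and $\card{L(v)} \geq d(v) + r$ for each $v \in V(G)$. Let $\alpha, \beta$ be $L$-colorings of $G$ and let $B \subseteq V(G)$. If $G - B$ can be recolored from $\alpha$ to $\beta$ through $L$-colorings with $\ell$ moves, at most two at each vertex, then
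\[\dist_L(\alpha, \beta) \leq \ell + \parens{\frac{2D}{r-1} + 3}\card{B}.\]
\end{lem}
\begin{proof}
For $v \in B$, list in order the colors to which the neighbors of $v$ outside $B$ move, and call these the \emph{requests} of $v$. There are at most $2D$ of them.

Perform the $\ell$ moves in $G$. Whenever a request of $v$ equals its current color, first move $v$ to a free color that differs from its next $r - 2$ requests. This is possible because $v$ always has at least $r - 1$ free colors, and it forces no other vertex to move. Consecutive moves of $v$ are at least $r - 1$ requests apart, so $v$ moves at most $2D/(r-1) + 1$ times.

The coloring now agrees with $\beta$ outside $B$. Remove from the list of each $v \in B$ the colors of its neighbors outside $B$. Lemma \ref{TwoN}, applied to $G[B]$, finishes the recoloring with at most $2\card{B}$ more moves.
\end{proof}

\end{document}
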